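\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{setup}{Setup}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\title[Primitive binary groups are affine or almost simple]{A short proof that primitive binary permutation groups are affine or almost simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation group is binary if its orbits on pairs determine its orbits on tuples of every length. Wiscons proved that a finite primitive binary group is affine, almost simple, or contained in a wreath product of a restricted kind. We give a short proof of his theorem, which also shows that the third alternative never occurs. Beyond elementary group theory, it needs only Burnside's normal complement theorem and the existence and nilpotency of Frobenius kernels. It does not use the O'Nan-Scott Theorem, the Feit-Thompson Theorem, or the classification of the finite simple groups.
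\end{abstract}
\maketitle

\section{Introduction}
A permutation group is \emph{binary}, or has relational complexity $2$, if two tuples lie in the same orbit whenever all their corresponding pairs of entries do. Work on such groups has been guided by a conjecture of Cherlin \cite{Che00}, now a theorem.

\begin{conjecture}
The finite primitive binary groups are the symmetric groups in their natural actions, the regular groups of prime order, and the groups $V\rtimes O(V)$ attached to anisotropic quadratic spaces $V$.
\end{conjecture}

Call a primitive group \emph{affine} if its socle is abelian, and \emph{almost simple} if its socle is nonabelian simple. Cherlin settled the affine case in \cite{Che16}. Wiscons \cite{Wis16} then showed that a finite primitive binary group is
\begin{enumerate}
\item affine,
\item almost simple, or
\item contained in $H\operatorname{wr}S_m$, in product action, for some primitive binary almost simple group $H$ that is not $2$-transitive.
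\end{enumerate}
This reduced the conjecture to almost simple groups, where it was completed by Gill, Liebeck, and Spiga \cite{GLS22}. We prove the reduction in the following sharper form.

\begin{MainTheorem}\label{thm.Main}
Every finite primitive binary permutation group is affine or almost simple.
\end{MainTheorem}

The statement is known, since (3) can be removed after the fact by appealing to \cite{GLS22}. Our contribution is the proof. The argument of \cite{Wis16} treats the regular nonabelian, diagonal, and product types of the O'Nan-Scott Theorem one at a time. It uses the Feit-Thompson Theorem and, through the structure of groups with a regular nonabelian socle, the Schreier Conjecture. Diagonal groups with two factors need a further argument; see Remark~\ref{rem.TwoFactors}. (Huang and Roney-Dougal \cite{HRD26} have since shown that all diagonal groups have relational complexity at least $4$.)

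Here there are two steps, and both use binarity in the same way: the points ``equidistant'' from $a$ and $b$ are all fixed by a single element taking $a$ to $b$. Applied within an orbit of one simple factor of the socle, this shows that the underlying set is a product of such orbits. Applied to orbits of two different factors, it makes a factor a normal subgroup of a Frobenius group, which is impossible.

Several ideas are borrowed. The first step starts from an idea of Wiscons described in Remark~\ref{rem.TwoFactors}. The second starts from Cherlin's method of swapping conjugate vectors \cite[Corollary~1.4]{Che16}, which was adapted to nonabelian socles in \cite{Wis16}. The extremal choice in Lemma~\ref{lem.Reflection} resembles the use of maximal fixity by Gill and Guillot \cite{GG23}.

\section{Preliminaries}
All groups and sets are finite, and actions are on the right. We write $xg$ for the image of a point $x$ under $g$, and $G_x$ for the stabilizer of $x$ in $G$. Exponents denote conjugation, $t^g=g^{-1}tg$, so that $(xt)g=xt^g$ whenever $g$ fixes $x$. We quote two classical results.

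\begin{fact}[Burnside; see {\cite[Theorem~7.4.3]{Gor80}}]\label{fact.Burnside}
If $P$ is a Sylow $p$-subgroup of a group $T$ and $N_T(P)=C_T(P)$, then $T$ has a normal subgroup of index $|P|$.
\end{fact}

A \emph{Frobenius group} is a transitive, nonregular permutation group in which only the identity fixes two points.

\begin{fact}[Frobenius, Thompson \cite{Tho59}; see {\cite[\S\S2.7, 10.3]{Gor80}}]\label{fact.Frobenius}
A Frobenius group $F$ has a nilpotent normal subgroup $K$ with $C_F(K)\le K$.
\end{fact}

In particular, a Frobenius group has no nonabelian simple normal subgroup: such a subgroup would meet $K$ trivially, hence centralize $K$, hence lie in $K$.

\subsection{Primitive groups}
In a primitive group, point stabilizers are maximal subgroups and nontrivial normal subgroups are transitive. An abelian minimal normal subgroup is therefore self-centralizing, and so equals the socle. A primitive group that is not affine thus fits the following description, which we keep for the rest of the paper.

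\begin{setup}
Let $(X,G)$ be primitive, with a minimal normal subgroup $M=T_1\times\cdots\times T_k$, where $k\ge1$ and the $T_i$ are nonabelian simple. Fix $x\in X$, and put
\[H:=G_x,\qquad T:=T_1,\qquad N:=N_H(T),\qquad C:=C_G(T).\]
Since $G=MH$, the group $H$ permutes the $T_i$ transitively. No $T_i$ fixes $x$, for otherwise $M$ would. In particular, the simple group $T$ acts faithfully on the orbit $xT$.
\end{setup}

We need one standard consequence of primitivity.

\begin{lemma}\label{lem.Primitive}
If $R$ is a proper subgroup of $T$ normalized by $N$, then $R$ fixes $x$.
\end{lemma}
\begin{proof}
For $h\in H$, the subgroup $R^h$ depends only on $T^h$. So $L:=\langle R^h : h\in H\rangle$ is a product of proper subgroups, one from each $T_i$, and $L<M$. As $H$ is maximal, $N_G(L)$ is $H$ or $G$. In the first case $L\le H$, and in the second $L=1$ by the minimality of $M$.
\end{proof}

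\subsection{Relational complexity}
Write $\bar a\sim\bar b$ if the tuples $\bar a,\bar b\in X^n$ lie in the same $G$-orbit. Then $(X,G)$ is \emph{binary} if, for every $n\ge 2$, we have $\bar a\sim \bar b$ as soon as $(a_i,a_j)\sim(b_i,b_j)$ for all $i$ and $j$.

\begin{definition}
A point $y$ is \emph{equidistant} from $a$ and $b$ if $(y,a)\sim(y,b)$, that is, if some element of $G$ fixes $y$ and takes $a$ to $b$.
\end{definition}

\begin{lemma}\label{lem.Equidistant}
Assume $(X,G)$ is binary. For all $a,b\in X$, there is an element $g_{a,b}\in G$ that takes $a$ to $b$ and fixes every point equidistant from $a$ and $b$.
\end{lemma}
\begin{proof}
List these points as $y_1,\dots,y_n$, and apply binarity to $(y_1,\dots,y_n,a)$ and $(y_1,\dots,y_n,b)$. If $n=0$, use transitivity.
\end{proof}

\section{Diagonal type}
Our first step excludes what the O'Nan-Scott Theorem would call groups of diagonal type, together with the product actions built from them. No description of these groups is needed.

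\begin{proposition}\label{prop.Diagonal}
If $(X,G)$ is binary, then $xT\cap xC=\{x\}$.
\end{proposition}

\begin{setup}
Suppose that $(X,G)$ is a binary counterexample, and set $R:=\{t\in T: xt\in xC\}$. If $xt=xc$ with $t\in T$ and $c\in C$, then $tc^{-1}\in N$. Hence $R=T\cap NC$, which is a subgroup normalized by $N$. By assumption $R$ does not fix $x$, so $R=T$ by Lemma~\ref{lem.Primitive}. Thus $T\le NC$, and \emph{$N$ induces every inner automorphism of $T$}. As $N$ normalizes $T_x$, the latter is a proper normal subgroup of $T$, so $T_x=1$.
\end{setup}

\begin{lemma}\label{lem.Centralizer}
Suppose that $z,c\in T$ do not commute, and let $A:=C_T(z)$. Then $A$ is abelian, and if $z^c\in A$, then $z^{c^2}=z$.
\end{lemma}
\begin{proof}
For $d\in Ac$, an element of $N$ inducing conjugation by $d$ fixes $x$ and $xd$, and takes $xz$ to $xz^d=xz^c$. By Lemma~\ref{lem.Equidistant}, a single $g\in H$ takes $xz$ to $xz^c$ and fixes $xd$ for all $d\in Ac$. If $g$ normalized $T$, then, as $T_x=1$, it would centralize both $c$ and $zc$ and yet satisfy $z^g=z^c\neq z$. So $T^g$ is another factor of $M$, and it commutes with $T$.

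Let $D:=\{t\in T: xt^g\in xT\}$, and define $\sigma\colon D\to T$ by $xt^g=x\sigma(t)$. For $s,t\in D$,
\[x(st)^g=x\sigma(s)t^g=xt^g\sigma(s)=x\sigma(t)\sigma(s).\]
So $D$ is a subgroup, and $\sigma$ reverses products. Also $D$ contains $Ac$, on which $\sigma$ is the identity. Thus $A\le D$, and for $u\in A$ we have $uc=\sigma(uc)=c\,\sigma(u)$; that is, $\sigma(u)=u^c$. Conjugation by $c$ therefore reverses products in $A$, so $A$ is abelian. Finally, if $z^c\in A$, then
\[z^{c^2}=\sigma(z^c)=\sigma(c^{-1}zc)=c\,\sigma(z)\,c^{-1}=z.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Diagonal}]
Let $P$ be a Sylow subgroup of $T$ for the smallest prime dividing $|T|$. Since $Z(T)=1$, the lemma applies to any nontrivial $z\in Z(P)$ and shows that $P$ is abelian. Its second assertion now gives $z^{c^2}=z$ for all $z\in P$ and $c\in N_T(P)$, so $N_T(P)/C_T(P)$ is a $2$-group. But the order of this group divides $|T:P|$, which is odd by the choice of the prime. Hence $N_T(P)=C_T(P)$. By Fact~\ref{fact.Burnside} and simplicity, $T=P$ is abelian, a contradiction.
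\end{proof}

\begin{remark}\label{rem.TwoFactors}
Wiscons observed that his treatment of diagonal type assumes at least three factors. His repair, recorded in a footnote in \cite[Chapter~1]{GLS22}, identifies $X$ with $T$ and compares $(1,a,b,ab)$ with $(1,a,b,ba)$ using inner automorphisms. The first paragraph of the proof of Lemma~\ref{lem.Centralizer} is a variant of this. In the arXiv version of \cite{GLS22}, $a$ and $b$ may be any noncommuting elements that are not both involutions, but one must also exclude an anti-automorphism fixing $a$ and $b$. For example, if $a=(1\,2\,3)$ and $b=(1\,2)(4\,5)$ in $A_5$, then $t\mapsto bt^{-1}b$ takes the first tuple to the second. This is why we analyze $\sigma$.
\end{remark}

\section{Regular nonabelian and product types}
The remaining types can be handled together.

\begin{proposition}\label{prop.Product}
If $(X,G)$ is binary, then $k=1$.
\end{proposition}

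\begin{setup}
Suppose that $(X,G)$ is binary and $k\ge2$. Proposition~\ref{prop.Diagonal} holds for every factor of $M$. If $t_1\cdots t_k$ fixes $x$, with $t_i\in T_i$, then $xt_i\in xC_G(T_i)$, so each $t_i$ fixes $x$. Hence every point $xt_1\cdots t_k$ of $X$ has well-defined \emph{coordinates} $xt_1,\dots,xt_k$, and they determine it.

The sets $Y_i:=xT_i\setminus\{x\}$ are nonempty and, again by Proposition~\ref{prop.Diagonal}, pairwise disjoint. The group $H$ permutes them as it permutes the $T_i$. For $a\in Y_i$ and $b\in Y_j$ with $i\ne j$, let $a+b$ be the point whose coordinates other than $x$ are $a$ and $b$. Thus $xt+xu=xtu=xut$ for $t\in T_i$ and $u\in T_j$ moving $x$, and $(a+b)h=ah+bh$ for $h\in H$. Consequently, if $h\in H$ takes $Y_1$ to $Y_2$, and $(c,d)\in Y_1\times Y_2$, then
\begin{equation}\label{eq.Swap}
h \text{ fixes } c+d\quad\Longleftrightarrow\quad h\text{ swaps } c\text{ and }d.\tag{$*$}
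\end{equation}
\end{setup}

\begin{definition}
A \emph{reflection} is an element of $H$ that interchanges $Y_1$ and $Y_2$ and induces an involution on $Y_1\cup Y_2$.
\end{definition}

\begin{lemma}\label{lem.Reflection}
If $a\in Y_1$ and $b\in Y_2$ lie in the same $H$-orbit, then some reflection takes $a$ to $b$, and any two such reflections agree on $Y_1$.
\end{lemma}
\begin{proof}
As $x$ is equidistant from $a$ and $b$, the element $g_{a,b}$ of Lemma~\ref{lem.Equidistant} lies in $H$, and so takes $Y_1$ to $Y_2$. It has two further properties.
\begin{itemize}
\item[(i)] \emph{It swaps $a$ and $b$.} Write $a=xt$ and $b=xu$ with $t\in T_1$ and $u\in T_2$. Then
\[(a+b,a)=(b,x)t\sim(a,x)u=(a+b,b).\]
So $g_{a,b}$ fixes $a+b$, and \eqref{eq.Swap} applies.
\item[(ii)] \emph{If $h\in H$ takes $a$ to $b$ and swaps $c\in Y_1$ with $d\in Y_2$, then $g_{a,b}$ also swaps $c$ with $d$.} Indeed, $h$ fixes $c+d$, so this point is equidistant from $a$ and $b$, and \eqref{eq.Swap} applies again.
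\end{itemize}
By (ii), every reflection taking $a$ to $b$ agrees with $g_{a,b}$ on $Y_1$.

By (i), there are elements of $H$ swapping $a$ and $b$. Among them, choose $r$ swapping as many pairs from $Y_1\times Y_2$ as possible. Let $c\in Y_1$. By (i) and (ii), $g_{c,cr}$ swaps $c$ with $cr$, and swaps every pair that $r$ does, including $(a,b)$. By maximality, $r$ itself swaps $c$ with $cr$. So $r$ is a reflection.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Product}]
First, $N$ moves some point of $Y_1$. Otherwise $N$ would centralize $T$, because $T$ is faithful on $xT$. By Lemma~\ref{lem.Primitive}, every cyclic subgroup of $T$ would then fix $x$, which is false.

We may therefore choose distinct $a,a'\in Y_1$ and a point $b\in Y_2$, all in one $H$-orbit. Take reflections $r$ and $s$ with $ar=b=a's$, and put $\theta:=rs$. Then $\theta\in N$ and $a\theta=a'$. So $F:=T\langle\theta\rangle$ induces a transitive, nonregular group on $xT$, in which $T$ is a nonabelian simple normal subgroup. We show that this is a Frobenius group, contradicting Fact~\ref{fact.Frobenius}.

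Let $f\in F$ fix $x$ and a point $c\in Y_1$, and write $f=w\theta^j$ with $w\in T_x$. On $Y_1\cup Y_2$, the elements $r$ and $s$ act as involutions, so $r$ inverts $\theta$ there, and $\theta^jr$ is a reflection. Its conjugate $w\theta^jrw^{-1}=frw^{-1}$ is also a reflection, since $w\in H$ preserves $Y_1$ and $Y_2$. Moreover, $w$ fixes $Y_2$ pointwise, as it fixes $x$ and centralizes $T_2$. Hence the reflection $frw^{-1}$ acts on $Y_1$ as $fr$. It agrees with $r$ at $c$, and so on all of $Y_1$ by Lemma~\ref{lem.Reflection}. Thus $f$ acts trivially on $xT$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.Main}]
Let $(X,G)$ be primitive and binary but not affine. By Proposition~\ref{prop.Product}, $M=T$, so $C$ is normal in $G$. By Proposition~\ref{prop.Diagonal}, $C$ is not transitive, so $C=1$. Any other minimal normal subgroup would lie in $C$, so the socle of $G$ is $T$.
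\end{proof}

\end{document}
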